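\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BS}{\mathrm{BS}}

\title{On the unknotting numbers of multiples of a knotted surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a knotted orientable surface of genus three in the 4-sphere such that the connected sum of any positive number of copies of it has unknotting number one.
Thus unknotting numbers of multiples need not tend to infinity, and there is a surface with non-abelian group that no additive lower bound for the unknotting number can detect.
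\end{abstract}

\maketitle

\section{Introduction}

Tying the same knot again and again ought to produce something that is ever harder to untie.
We test this expectation on \emph{surface-knots}, that is, smooth closed connected oriented surfaces $F\subset S^4$ up to isotopy.
They form a commutative monoid $\cS$ under connected sum, and we write $G(F)=\pi_1(S^4\setminus F)$.
A surface-knot is \emph{unknotted} if it bounds a handlebody, in which case it is a sum $T^{\#g}$ of $g\geq0$ copies of the standard torus $T$.
Hosokawa and Kawauchi showed that every $F$ becomes unknotted once sufficiently many 1-handles are attached to it~\cite{HK}.
The least number of 1-handles needed is the \emph{unknotting number} $u(F)$~\cite{HMS}.

This article is about the following growth problem: \emph{does $u(F^{\#n})$ tend to infinity whenever $F$ is knotted?}
For knots in $S^3$ and crossing changes, the corresponding problem is well known and unsolved.
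There, composite knots have unknotting number at least two~\cite{Sch}, although additivity fails~\cite{BH}.
For surfaces, Miyazaki found two knotted spheres whose sum has unknotting number one~\cite{Miy}.
Kanenobu found sums of arbitrarily many knotted spheres whose group is made cyclic by a single 1-handle~\cite{Kan}, and Joseph, Klug, Ruppik and Schwartz showed that such sums can have unknotting number at most two~\cite{JKRS}; see also~\cite{Jab}.
These long sums consist of twist-spun knots with pairwise coprime twisting indices, so that no summand may be repeated.
To our knowledge, the growth problem has remained open for surface-knots too.

The usual way to prove growth is to exhibit an invariant of the following kind.

\begin{definition}\label{def:bound}
An \emph{additive bound} is a function $\phi\colon\cS\to\R$ such that, for all $F,F'\in\cS$, we have\\[1ex]
\begin{tabular}{@{\hspace{3em}}ll}
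\textsc{Sum:} & $\phi(F\#F')=\phi(F)+\phi(F')$, and\\
\textsc{Bound:} & $0\leq\phi(F)\leq u(F)$.
\end{tabular}
\end{definition}

For instance, let $A(F)$ be the Alexander module and let $\mathfrak m\subset\Z[t^{\pm1}]$ be a maximal ideal.
Then the dimension of $A(F)/\mathfrak mA(F)$ is an additive bound (compare~\cite{Miy}), and so $u(F^{\#n})\geq n$ whenever $A(F)\neq0$.
In fact, additive bounds account for all linear growth.
Since $u$ is subadditive, we may define the \emph{stable unknotting number} $\widehat u(F)\coloneqq\lim_{n\to\infty}u(F^{\#n})/n$.

\begin{proposition}\label{prop:values}
The values of the additive bounds on a surface-knot $F$ form the interval $[0,\widehat u(F)]$.
\end{proposition}

Our main result answers the growth problem in the negative.

\begin{theorem}\label{thm:main}
There is a surface-knot $F$ of genus two with non-abelian group such that, for all $n\geq1$,
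\[
u(F^{\#n})\leq2\qquad\text{and}\qquad u(F^{\#n}\#T)=1.
\]
In particular, for every $g\geq3$, all positive multiples of the genus $g$ surface-knot $F\#T^{\#(g-2)}$ have unknotting number one.
\end{theorem}

\begin{remark}
It follows that every additive bound vanishes on $F$, even though $F$ is topologically knotted.
The proof builds on Kanenobu's idea of separating the summands by means of different powers of the meridian~\cite{Kan}.
In his examples, each summand has a period of its own.
The new point is that a single group can supply infinitely many periods, because its meridian satisfies a Baumslag--Solitar relation up to a commuting factor.
\end{remark}

\begin{example}\label{ex:main}
Let us write down the surface $F$.
With $[g,h]=ghg^{-1}h^{-1}$, define words in four letters $x,y,p,q$ by
\begin{equation}\label{eq:words}\tag{$*$}
\begin{gathered}
z=yx^2y^{-1}x^{-3},\qquad e=[yxy^{-1},x],\\
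w_0=e^{-1}pq^{-1}e,\qquad w_i=p^{-i}q^ie\quad\text{for } i\geq1.
\end{gathered}
\end{equation}
Start from four unknotted and unlinked spheres with meridians $x,y,p,q$.
Then $F$ is the ribbon surface obtained by attaching five 1-handles, one for each of the relations
\[
x=zxz^{-1},\quad y=zyz^{-1},\quad p=w_0qw_0^{-1},\quad x=w_1qw_1^{-1},\quad y=w_2qw_2^{-1}.
\]
The first two relations create the periods.
The other three make the group collapse as soon as $e$ is killed: then $p=q$, and hence $x=y=q$.

The construction leaves room for additional generators and relations, which leads to the following.
\end{example}

\begin{proposition}\label{prop:family}
There are infinitely many surface-knots of genus five such that every non-empty connected sum of them, with repetitions allowed, has unknotting number one, and such that the group of the sum determines how often each of them occurs.
\end{proposition}

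Our construction uses positive genus in an essential way, and it does not decide the two remaining genera.

\begin{question}
Is there a knotted sphere or a knotted torus $F$ for which $u(F^{\#n})$ is bounded?
\end{question}

\section{Dilating surfaces}

All 1-handles are assumed to respect orientations, and all meridians are positively oriented.
If $\mu\in G(F)$ is a meridian, then attaching a 1-handle to $F$ imposes a relation $[g,\mu]=1$, and every $g\in G(F)$ can occur (see Lemma~\ref{lem:handles}).
The \emph{weak unknotting number} $u_w(F)\leq u(F)$ is the least number of such relations that make $G(F)$ cyclic.
Recall also that $G(F\#F')$ is the free product of $G(F)$ and $G(F')$ amalgamated along meridians.
Any meridians may be used here, since those of a given surface-knot are all conjugate.

We isolate the two features of Example~\ref{ex:main} that control $u_w$.

\begin{definition}\label{def:dilating}
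A surface-knot $F$ is \emph{dilating} if there are a meridian $x\in G(F)$ and an element $y\in G(F)$ such that
\begin{enumerate}[label=(\alph*)]
\item $z=yx^2y^{-1}x^{-3}$ commutes with $x$ and with $y$, and
\item the quotient of $G(F)$ by the normal closure of $e=[yxy^{-1},x]$ is cyclic.
\end{enumerate}
\end{definition}

The quotient in (b) is abelian, and is therefore generated by $x$.
The next lemma is stated for an arbitrary group, because we will apply it in quotients.

\begin{lemma}\label{lem:periods}
Let $x,y$ be elements of a group such that $z=yx^2y^{-1}x^{-3}$ commutes with both, and set $x_k=y^kxy^{-k}$.
Then the following hold for all $k\geq1$.
\begin{enumerate}[label=(\roman*)]
\item The element $x_k$ commutes with $x^{3^k}$.
\item If $x_k$ commutes with $x^{3^{k-1}}$, then $[yxy^{-1},x]=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\langle x,y\rangle$, where $z$ is central.
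Conjugating $x_1^2=zx^3$ by $y^{k-1}$ gives $x_k^2=zx_{k-1}^3$.
By induction,
\begin{equation}\label{eq:powers}\tag{$\dagger$}
x_k^{2^k}\in x^{3^k}\langle z\rangle\qquad\text{for all }k\geq0.
\end{equation}
This proves (i).

In the situation of (ii), $x_k$ commutes with $x_{k-1}^{2^{k-1}}$ by~\eqref{eq:powers}.
It also commutes with $x_{k-1}^3=z^{-1}x_k^2$.
As $2^{k-1}$ and $3$ are coprime, we get $[x_k,x_{k-1}]=1$.
Conjugation by $y^{1-k}$ turns this into $[x_1,x]=1$.
\end{proof}

\begin{proposition}\label{prop:weak}
If $F_1,\dots,F_n$ are dilating, then $u_w(F_1\#\cdots\#F_n)\leq1$.
\end{proposition}

\begin{proof}
Write the group of the sum as the amalgam of the groups $G(F_k)$ along the meridians from Definition~\ref{def:dilating}, and call the common meridian $\mu$.
Let $y_k\in G(F_k)$ be the other element provided by that definition.
Set
\[
v_k=y_k^{\,k}\mu y_k^{-k}\in G(F_k),
\]
and let $Q$ be the quotient of the amalgam by the single relation
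\[
[v_1v_2\cdots v_n,\mu]=1.
\]
We show by descending induction on $k=n,\dots,1$ that the image of $G(F_k)$ in $Q$ is $\langle\mu\rangle$.

Suppose this is known for all indices larger than $k$.
Then, in $Q$, the elements $v_{k+1},\dots,v_n$ commute with $\mu$, and hence so does $v_1\cdots v_k$.
By Lemma~\ref{lem:periods}~(i), each of $v_1,\dots,v_{k-1}$ commutes with $\mu^{3^{k-1}}$.
It follows that $v_k$ commutes with $\mu^{3^{k-1}}$ in $Q$.
Now Lemma~\ref{lem:periods}~(ii) gives $[y_k\mu y_k^{-1},\mu]=1$ in $Q$, and condition~(b) shows that the image of $G(F_k)$ is $\langle\mu\rangle$.
This completes the induction, so $Q$ is cyclic.
\end{proof}

\begin{remark}
If $F$ is dilating, then every finite quotient of $G(F)$ is cyclic.
Indeed, work in such a quotient, and let $N$ be the order of $x$ in $\langle x,y\rangle/\langle z\rangle$.
There $x^2$ and $x^3$ are conjugate, so $\gcd(N,2)=\gcd(N,3)$, and $N$ is odd.
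Thus $x_1\in\langle x_1^2,z\rangle\subset\langle x,z\rangle$, which gives $e=1$.
Since groups of knots in $S^3$ are residually finite~\cite{Hem}, this mechanism has no counterpart for classical knots.
\end{remark}

We do not know whether the absence of finite quotients is forced.

\begin{question}
Is $\widehat u(F)>0$ whenever $G(F)$ has a non-cyclic finite quotient?
\end{question}

\section{Proof of the main theorem}

Two tasks remain.
We have to produce dilating surfaces with non-abelian group, and we have to pass from a cyclic group to a smoothly unknotted surface.

We regard the core of a 1-handle on a closed oriented surface $L\subset S^4$, connected or not, as a path in the exterior $E$ of $L$ with endpoints on $\partial E$.
During a homotopy of cores, the endpoints may move in $\partial E$.

A \emph{Wirtinger presentation} has finitely many generators $t_1,\dots,t_m$ and finitely many relations, each of the form $t_i=wt_jw^{-1}$ for some word $w$.
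It determines a surface as follows.
Take $m$ unknotted and unlinked spheres, so that the group of the complement is free on meridians $t_1,\dots,t_m$.
For each relation, attach a 1-handle whose core runs from the $i$th sphere to the base point, along $w$, and on to the $j$th sphere.

The following facts are standard~\cite{HK,Boy,Sim}; see also the book~\cite{Kam}.

\begin{lemma}\label{lem:handles}
Let $L\subset S^4$ be a closed oriented surface.
\begin{enumerate}[label=(\roman*)]
\item Up to isotopy, the result of attaching 1-handles to $L$ depends only on the homotopy classes of their cores.
\item Attaching a 1-handle adds one relation to the group of $L$, which identifies the meridians at its two ends along the core.
\item If $L$ is connected and $G(L)$ is cyclic, then attaching any 1-handle yields $L\#T$.
\item The surface of a Wirtinger presentation has that presentation for its group.
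Its isotopy class does not change if, in one relation $t_i=wt_jw^{-1}$, we replace $w$ by $t_i^aw't_j^b$, where $a,b\in\Z$ and $w=w'$ is a consequence of the other relations.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent (i) Homotopic systems of arcs in a 4-manifold are isotopic.
A thin 1-handle with given core is specified by a field of oriented 2-planes in the normal bundle of the core, prescribed at both ends.
This bundle has rank three, and so the field is unique up to homotopy because $S^2$ is simply connected.\medskip

\noindent (ii) This is van Kampen's theorem; see~\cite{Boy,Kam}.\medskip

\noindent (iii) The map $\pi_1(\partial E)\to\pi_1(E)$ is onto.
Hence every core is homotopic to that of a small trivial 1-handle, and (i) applies.\medskip

\noindent (iv) The first claim follows from (ii).
For the second, attach all the other 1-handles first.
The words $w$ and $w'$ then give homotopic cores, and moving the endpoints around meridians accounts for $t_i^a$ and $t_j^b$.
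\end{proof}

For a surface-knot $J$, with base point on the boundary of its exterior, and a tuple $\mathbf g$ of elements of $G(J)$, write $J(\mathbf g)$ for the result of attaching 1-handles whose cores represent the entries of $\mathbf g$.
By (i) and (ii), every surface obtained from $J$ by successively attaching 1-handles has this form.
The handles may be attached in any order, provided that the remaining entries are replaced by their images in the new group.
Moreover, $(J\#J')(\mathbf g)=J(\mathbf g)\#J'$ if all entries lie in $G(J)$.

The next lemma says that trivial handles can be reused, one summand after another.
This idea is due to Joseph, Klug, Ruppik and Schwartz, who apply it to knotted spheres~\cite[Section~6]{JKRS}.
We give the argument in arbitrary genus.

\begin{lemma}\label{lem:reuse}
Let $J=J_1\#\cdots\#J_n$, where $u(J_i)\leq c$ for all $i$.
If $J(\mathbf g)$ has cyclic group, then $J(\mathbf g)\#T^{\#c}$ is unknotted.
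Consequently,
\[
u(J\#T^{\#c})\leq u_w(J)\qquad\text{and}\qquad u(J)\leq u_w(J)+c.
\]
\end{lemma}

\begin{proof}
For $0\leq i\leq n$, let $R_i=J_{i+1}\#\cdots\#J_n$, so that $R_n$ is the unknotted sphere.
Let $\mathbf g_i$ be the image of $\mathbf g$ under the surjection $G(J)\to G(R_i)$ that abelianizes the first $i$ factors, and put $M_i=R_i(\mathbf g_i)$.
Each $G(M_i)$ is a quotient of $G(M_0)=G(J(\mathbf g))$, and so is cyclic.
By Lemma~\ref{lem:handles}~(iii), $M_n$ is unknotted.

Fix $i\geq1$, and let $\gamma_i$ be the genus of $J_i$.
Choose a $c$-tuple $\mathbf k$ in $G(J_i)$ with $J_i(\mathbf k)=T^{\#(c+\gamma_i)}$.
We compute $R_{i-1}(\mathbf g_{i-1},\mathbf k)$ in two ways.
Attaching the handles $\mathbf k$ last, Lemma~\ref{lem:handles}~(iii) gives $M_{i-1}\#T^{\#c}$.
Attaching them first gives $(T^{\#(c+\gamma_i)}\#R_i)(\mathbf g_i)$.
Therefore
\[
M_{i-1}\#T^{\#c}=M_i\#T^{\#c}\#T^{\#\gamma_i}.
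\]
Using this for $i=1,\dots,n$ in turn, we see that $M_0\#T^{\#c}$ is the sum of $M_n$ and copies of $T$, and hence unknotted.
The two inequalities follow by taking $\mathbf g$ of length $u_w(J)$.
\end{proof}

We now construct the surfaces.
Using the words~\eqref{eq:words}, let
\[
\Pi=\langle x,y\mid x=zxz^{-1},\ y=zyz^{-1}\rangle.
\]
Let $\Lambda$ be a group given by a Wirtinger presentation with generators $t_3,\dots,t_r$ and $d$ relations.
We allow the empty presentation, for which $r=2$ and $d=0$.
Write $t_1=x$ and $t_2=y$.
To the presentation of $\Pi*\Lambda$, add two generators $p,q$ and the relations
\begin{equation}\label{eq:tree}\tag{$\ddagger$}
p=w_0qw_0^{-1},\qquad t_i=w_iqw_i^{-1}\quad\text{for }1\leq i\leq r.
\end{equation}
Let $F_\Lambda$ be the surface of the resulting Wirtinger presentation.
The $r+1$ handles belonging to~\eqref{eq:tree} join the $r+2$ spheres to a single sphere.
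So $F_\Lambda$ is a surface-knot of genus $d+2$.
For the empty presentation, it is the surface of Example~\ref{ex:main}.

The relations~\eqref{eq:tree} are a Wirtinger version of the amalgam that is used to prove the Adian--Rabin theorem; compare~\cite{Mil}.
For the facts about free products, amalgams and HNN extensions used below, we refer to~\cite[Chapter~IV]{LS}.

\begin{lemma}\label{lem:construction}
The surface-knot $F_\Lambda$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The group $\Pi$ is torsion-free, and $e\neq1$ in $\Pi$.
\item The group $G(F_\Lambda)$ is an amalgam of $\Pi*\Lambda*\langle p\rangle$ and a free group along a free subgroup.
In particular, it is non-abelian.
\item $F_\Lambda$ is dilating, and $u(F_\Lambda)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent (i) The quotient $\Pi/\langle z\rangle$ is the group $\BS(2,3)=\langle x,y\mid yx^2y^{-1}=x^3\rangle$ of Baumslag and Solitar~\cite{BS}.
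It is an HNN extension of $\Z$, and so is torsion-free.
The exponent sum $\Pi\to\Z$ sends $z$ to $-1$.
Thus $\Pi$ embeds in $\BS(2,3)\times\Z$ and is torsion-free as well.
The word
\[
e=y\,x\,y^{-1}\,x\,y\,x^{-1}\,y^{-1}\,x^{-1}
\]
has no subword $yx^{2j}y^{-1}$ or $y^{-1}x^{3j}y$.
By Britton's lemma, it is non-trivial in $\BS(2,3)$.\medskip

\noindent (ii) Put $P=\Pi*\Lambda$.
In $P$, the element $e$ has infinite order by (i), and each $t_i$ has infinite order because its exponent sum is one.
Define elements $a_{-1},a_0,\dots,a_r$ of $P*\langle p\rangle$ by
\[
a_{-1}=p^{-1}(epe^{-1})p,\qquad a_0=e,\qquad a_i=p^it_ip^{-i}\quad\text{for }1\leq i\leq r.
\]
Each non-zero power of $a_i$ has the form $p^icp^{-i}$, where the normal form of $c$ begins and ends with a non-trivial element of $P$.
So if $l\geq1$, all $k_j$ are non-zero, and $i_j\neq i_{j+1}$ for all $j$, then
\[
a_{i_1}^{k_1}\cdots a_{i_l}^{k_l}=p^{i_1}c_1\,p^{i_2-i_1}c_2\cdots p^{i_l-i_{l-1}}c_l\,p^{-i_l}
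\]
involves no cancellation, and is non-trivial.
Hence the $a_i$ freely generate a free subgroup.
The same argument applies in the free group $\langle\varepsilon\rangle*\langle q\rangle$ to the elements
\[
b_0=\varepsilon,\qquad b_i=q^i(\varepsilon q\varepsilon^{-1})q^{-i}\quad\text{for }i\in\{-1,1,\dots,r\}.
\]

We may therefore amalgamate $P*\langle p\rangle$ and $\langle\varepsilon\rangle*\langle q\rangle$ by setting $a_i=b_i$ for all $i$.
The relation $a_0=b_0$ eliminates the generator $\varepsilon$.
The others then read
\[
p^{-1}epe^{-1}p=q^{-1}eqe^{-1}q,\qquad p^it_ip^{-i}=q^ieqe^{-1}q^{-i},
\]
and these are the relations~\eqref{eq:tree}.
So the amalgam is $G(F_\Lambda)$.
Its factors embed in it, and thus the commutator $e$ is non-trivial in $G(F_\Lambda)$.\medskip

\noindent (iii) Condition (a) of Definition~\ref{def:dilating} holds by the relations of $\Pi$.
Attach one more 1-handle to $F_\Lambda$, corresponding to the Wirtinger relation
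\[
x=(yxy^{-1})\,x\,(yxy^{-1})^{-1},
\]
which is equivalent to $e=1$.
We simplify the resulting surface using Lemma~\ref{lem:handles}~(iv).
The new relation allows us to replace $w_0$ by $pq^{-1}$, and then by the empty word.
Now $e=1$ and $p=q$ are both among the relations.
They imply $w_i=1$, so we may replace $w_1,\dots,w_r$ by the empty word, one at a time.

At this point, the spheres together with the handles belonging to~\eqref{eq:tree} form an unknotted sphere.
By Lemma~\ref{lem:handles}~(iii), attaching the remaining handles to it gives an unknotted surface.
This proves condition (b), and also that $u(F_\Lambda)\leq1$.
Equality holds by (ii).
\end{proof}

With this, we can prove the three results stated in the introduction.

\begin{proof}[Proof of Proposition~\ref{prop:values}]
An additive bound satisfies $\phi(F)=\phi(F^{\#n})/n\leq u(F^{\#n})/n$ for all $n$, and so $\phi(F)\in[0,\widehat u(F)]$.
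Additive bounds may be scaled by factors in $[0,1]$.
It therefore suffices to find one with $\phi(F)=\widehat u(F)$.
We use the Hahn--Banach theorem, as Feller, Lewark and Lobb do for the stable slice genus~\cite{FLL}.

The function $\widehat u$ is subadditive, and $\widehat u(J^{\#n})=n\,\widehat u(J)$.
By Lemma~\ref{lem:reuse}, we have
\[
u_w(J^{\#n})\leq u(J^{\#n})\leq u_w(J^{\#n})+u(J),
\]
so $\widehat u(J)=\lim_{n\to\infty}u_w(J^{\#n})/n$.
There is a meridian-preserving surjection $G(J\#J')\to G(J)$, which shows $u_w(J)\leq u_w(J\#J')$.
Hence $\widehat u(J)\leq\widehat u(J\#J')$ for all $J,J'\in\cS$.

Let $W$ be the Grothendieck group of $\cS$, tensored with $\Q$.
For $v\in W$, put
\[
\rho(v)=\inf\bigl\{\widehat u(A)/n \bigm| n\geq1,\ A,B\in\cS,\ nv=[A]-[B]\bigr\}.
\]
Then $\rho$ is non-negative, subadditive and positively homogeneous.
For all $J\in\cS$, it satisfies $\rho(-[J])=0$ and $\rho([J])\leq\widehat u(J)$.

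We claim that $\rho([F])=\widehat u(F)$.
Suppose $n[F]=[A]-[B]$.
After multiplying $n$, $A$ and $B$ by a common positive integer, we have $F^{\#n}\#B\#C=A\#C$ for some $C\in\cS$.
Iterating gives $F^{\#nk}\#B^{\#k}\#C=A^{\#k}\#C$, and so
\[
nk\,\widehat u(F)\leq k\,\widehat u(A)+\widehat u(C)\qquad\text{for all }k\geq1.
\]
Letting $k\to\infty$ yields $\widehat u(F)\leq\widehat u(A)/n$, which proves the claim.

By the Hahn--Banach theorem, there is a $\Q$-linear map $\phi\colon W\to\R$ with $\phi\leq\rho$ and $\phi([F])=\rho([F])$.
For every $J\in\cS$, we get $\phi([J])\leq\widehat u(J)\leq u(J)$ and $-\phi([J])\leq\rho(-[J])=0$.
So $J\mapsto\phi([J])$ is the required additive bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the genus two surface of Example~\ref{ex:main}.
By Lemma~\ref{lem:construction}, it is dilating, its group is non-abelian, and $u(F)=1$.
Proposition~\ref{prop:weak} gives $u_w(F^{\#n})\leq1$ for all $n\geq1$.
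Lemma~\ref{lem:reuse}, with $c=1$, now yields
\[
u(F^{\#n})\leq2\qquad\text{and}\qquad u(F^{\#n}\#T)\leq1.
\]
Adding further copies of $T$ does not increase the unknotting number.
On the other hand, the group of $F^{\#n}\#T^{\#k}$ surjects onto $G(F)$, so this surface is knotted.
Thus $u(F^{\#n}\#T^{\#k})=1$ for all $n,k\geq1$.
Taking $k=n(g-2)$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
For an odd prime $\ell=2k+1$, consider the Wirtinger presentation
\[
\Lambda_\ell=\bigl\langle s,t\bigm| s=t^2st^{-2},\ t=(st)^ks(st)^{-k}\bigr\rangle.
\]
Here $t^2$ is central and $s$ is conjugate to $t$, so $s^2=t^2$.
In terms of $t$ and $h=st^{-1}$, the relations become $tht^{-1}=h^{-1}$ and $h^\ell=1$.
Thus $\Lambda_\ell\cong\Z/\ell\rtimes\Z$, and its only non-trivial finite subgroup is $\langle h\rangle$.

The surface-knots $E_\ell=F_{\Lambda_\ell}\#T$ have genus five.
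Exactly as in the proof of Theorem~\ref{thm:main}, every non-empty connected sum of them has unknotting number one.

In an amalgam along a torsion-free subgroup, a non-trivial finite subgroup fixes exactly one vertex of the Bass--Serre tree.
So the number of conjugacy classes of subgroups of a given prime order is the sum of the corresponding numbers for the two factors.
We apply this to the free products and amalgams in Lemma~\ref{lem:construction}~(ii), recalling that $\Pi$ is torsion-free, and then to the amalgams along meridians.
It shows that the number of times $E_\ell$ occurs in a sum equals the number of conjugacy classes of subgroups of order $\ell$ in the group of that sum.
\end{proof}

\end{document}
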